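\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,cite}

\newcommand{\qed}{\hfill $\Box$}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof for almost perfect matchings\\ in $k$-partite $k$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu, Wang and Yu, and independently Han, Zang and Zhao, answered a question of R\"odl and Ruci\'nski by showing that, for large $n$, a $k$-partite $k$-graph with classes of size $n$ and minimum co-degree at least $n/k$ has a matching of size $n-1$. Both proofs combine the absorbing method with an analysis of near-extremal hypergraphs. In this paper, we give a self-contained proof consisting of one eigenvalue computation and one double count. It works for every $n$, and it also gives, for every $n$, a more general theorem that Bowtell and Mycroft proved for large $n$.
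\end{abstract}

\section{Introduction}

For a positive integer $k$, write $[k]:=\{1,\ldots,k\}$. A {\it $k$-graph} $H$ has a vertex set $V(H)$ and a set $E(H)$ of $k$-subsets of $V(H)$, called {\it edges}. For $Z\subseteq V(H)$, the $k$-graph $H[Z]$ has vertex set $Z$ and contains all edges of $H$ that lie in $Z$. A {\it matching} is a set $M$ of pairwise disjoint edges, and $V(M)$ is the union of these edges. The largest size of a matching in $H$ is denoted by $\nu(H)$.

Suppose $V(H)$ is partitioned into {\it classes} $V_1,\ldots,V_k$. A set of vertices is {\it legal} if no two of its vertices lie in the same class, and $H$ is {\it $k$-partite} if all its edges are legal. The {\it minimum co-degree} $\delta_{k-1}(H)$ of a $k$-partite $k$-graph $H$ is the largest integer $d$ such that every legal $(k-1)$-set lies in at least $d$ edges.

For large $k$-graphs with no partition, the co-degree thresholds for perfect and almost perfect matchings are due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09} and to Han \cite{Han15}, respectively. Now let $H$ be $k$-partite with classes of size $n$. Aharoni, Georgakopoulos and Spr\"ussel \cite{AGS09} proved that $\delta_{k-1}(H)>n/2$ forces a perfect matching. K\"uhn and Osthus \cite{KO06} showed that the weaker condition $\delta_{k-1}(H)\ge n/k$ gives $\nu(H)\ge n-k+2$, and R\"odl and Ruci\'nski \cite[Problem 3.14]{RR10} asked whether it gives $\nu(H)\ge n-1$. This was settled for large $n$ by Lu, Wang and Yu \cite{LWY} and, independently, by Han, Zang and Zhao \cite{HZZ}.

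\begin{theorem}[\cite{LWY,HZZ}]\label{old}
Let $k\ge 3$ and let $n$ be sufficiently large. Every $k$-partite $k$-graph $H$ with classes of size $n$ and $\delta_{k-1}(H)\ge n/k$ satisfies $\nu(H)\ge n-1$.
\end{theorem}

Both proofs distinguish cases according to whether $H$ is close to an extremal example, and both use a randomly chosen absorbing matching when it is not. The extremal case in \cite{LWY} also relies on a perfect matching theorem of Pikhurko \cite{Pik08}. We prove the following stronger statement without any of these tools.

\begin{theorem}\label{main}
Let $k\ge 2$ and $n\ge 1$, and let $H$ be a $k$-partite $k$-graph with classes $V_1,\ldots,V_k$ of size $n$. Suppose that, for each $i\in[k]$, every legal $(k-1)$-set disjoint from $V_i$ lies in at least $a_i$ edges. Then
\[
\nu(H)\ge \min\{n-1,\ a_1+\cdots+a_k\}.
\]
\end{theorem}

Taking $a_1=\cdots=a_k=\delta_{k-1}(H)$ gives Theorem~\ref{old}, with no restriction on $n$. For large $n$, Theorem~\ref{main} is known. Han, Zang and Zhao \cite{HZZ} proved it when two of the $a_i$ are linear in $n$, and Bowtell and Mycroft \cite{BM25} dealt with the remaining cases by means of rainbow matchings. The new features here are the proof and, as far as we know, the validity for all $n$.

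The term $a_1+\cdots+a_k$ cannot be increased, by the standard example (see \cite{LWY,HZZ}). Choose $U_i\subseteq V_i$ with $|U_i|=a_i$, and take as edges all legal $k$-sets that meet $U_1\cup\cdots\cup U_k$. The degree condition holds, and no matching has more than $a_1+\cdots+a_k$ edges. Hence, for every $n\ge 2$, the least minimum co-degree that forces $\nu(H)\ge n-1$ is exactly $\lceil (n-1)/k\rceil$.

Our starting point is the observation behind the bound of K\"uhn and Osthus \cite{KO06}: an edge of a maximum matching cannot be traded for two edges. They apply it to one maximum matching and $k$ disjoint uncovered $(k-1)$-sets, which requires $k-1$ uncovered vertices in each class. We average over all maximum matchings, and then two uncovered vertices in each class are enough. In Section 2, we prove an inequality for $k$-partite $k$-graphs with three vertices in each class and no two disjoint edges (Lemma~\ref{local}). In Section 3, we deduce Theorem~\ref{main} from it by double counting.

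\section{Hypergraphs without two disjoint edges}

For a $k$-graph $F$, let $p(F)$ be the number of ordered pairs $(e,f)$ of edges of $F$ with $|e\cap f|=1$. We bound $p(F)$ by the eigenvalue method of Delsarte \cite{Del73} and Hoffman, which Lov\'asz \cite{Lov79} and Wilson \cite{Wil84} applied to intersecting families. The diagonalization by tensor products is standard; see, for example, Alon, Dinur, Friedgut and Sudakov \cite{ADFS04}.

\begin{lemma}\label{local}
Let $F$ be a $k$-partite $k$-graph with three vertices in each class. If $F$ has no two disjoint edges, then $p(F)\le 2^{k-1}|E(F)|$.
\end{lemma}

\pf Identify the legal $k$-sets with the elements of $[3]^k$. Let $I$ be the $3\times 3$ identity matrix, and let $B$ be the $3\times 3$ matrix with zeros on the diagonal and ones elsewhere. Put
\[
A_0:=B^{\otimes k}\qquad\mbox{and}\qquad A_1:=\sum_{i=1}^k B^{\otimes (i-1)}\otimes I\otimes B^{\otimes (k-i)}.
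\]
For $j\in\{0,1\}$, the $(e,f)$ entry of $A_j$ is $1$ if $|e\cap f|=j$, and $0$ otherwise. So the indicator vector $z$ of $E(F)$ satisfies
\[
z^Tz=|E(F)|,\qquad z^TA_0z=0,\qquad z^TA_1z=p(F).
\]

The vectors $(1,1,1)$, $(1,-1,0)$, $(1,1,-2)$ are orthogonal eigenvectors of $B$, with eigenvalues $2,-1,-1$. Their $k$-fold tensor products form an orthogonal basis of $\mathbb{R}^{3^k}$. Let $u$ be such a product in which exactly $s$ factors have eigenvalue $-1$. Then $A_0u=\lambda u$, where $\lambda=(-1)^s2^{k-s}$. Of the $k$ summands of $A_1$, there are $k-s$ that multiply $u$ by $\lambda/2$ and $s$ that multiply it by $-\lambda$. Hence $2A_1u=(k-3s)\lambda u$, and $u$ is an eigenvector of $C:=2A_1-(k-1)A_0$ with eigenvalue
\[
(1-3s)\lambda=2^k\cdot\frac{(-1)^s(1-3s)}{2^s}.
\]
The last fraction equals $1$ for $s=0$ and is negative for even $s\ge 2$. For odd $s$ it is at most $1$, since $3s-1\le 2^s$ for $s=1$ and for all $s\ge 3$. Thus every eigenvalue of the symmetric matrix $C$ is at most $2^k$, and
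\[
2p(F)=z^TCz\le 2^kz^Tz=2^k|E(F)|,
\]
as required. \qed

\section{Hypergraphs without almost perfect matchings}

We now prove Theorem~\ref{main}.

\medskip

\pf Let $m:=\nu(H)$ and $a:=a_1+\cdots+a_k$. We assume that $m\le n-2$ and show that $a\le m$.

Let $\mathcal{T}$ be the set of triples $(M,X,Y)$ in which $M$ is a matching of size $m$ in $H$, and $X,Y$ are disjoint legal $k$-subsets of $V(H)-V(M)$. Since $m\le n-2$, the set $\mathcal{T}$ is nonempty. Let
\[
\mathcal{Q}:=\{(M,X,Y,e):\ (M,X,Y)\in\mathcal{T},\ e\in M\},
\]
so that $|\mathcal{Q}|=m|\mathcal{T}|$. Define the {\it weight} of $(M,X,Y,e)\in\mathcal{Q}$ to be the number of edges $f\in E(H)$ with
\begin{equation}\label{weight}
|f\cap X|=k-1\qquad\mbox{and}\qquad |f\cap e|=1.
\end{equation}
Let $W$ be the sum of the weights of all members of $\mathcal{Q}$. We bound $W$ from both sides.

\medskip

\textit{Claim 1.} $W\ge a|\mathcal{T}|$.

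Fix $(M,X,Y)\in\mathcal{T}$. For each $i\in[k]$, at least $a_i$ edges $f$ contain $X-V_i$. As $M$ is a maximum matching, every such $f$ meets $V(M)$, necessarily in its vertex from $V_i$. So $f\cap X=X-V_i$, and (\ref{weight}) holds for some $e\in M$. Different values of $i$ give different edges $f$. Hence the weights of the quadruples $(M,X,Y,e)$, $e\in M$, sum to at least $a$. Summing over $\mathcal{T}$ proves the claim. $\blacksquare$

\medskip

\textit{Claim 2.} $W\le |\mathcal{Q}|$.

Divide $\mathcal{Q}$ into groups according to the value of the pair
\[
(M',Z):=(M-\{e\},\ e\cup X\cup Y).
\]
It suffices to show that the total weight of each group is at most its size. Fix a group, with pair $(M',Z)$, and let $F:=H[Z]$. The set $Z$ has three vertices in each class and is disjoint from $V(M')$. Two disjoint edges of $F$ would extend $M'$ to a matching of size $m+1$, so Lemma~\ref{local} applies to $F$.

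Every edge of $F$ extends $M'$ to a matching of size $m$. Therefore the group consists precisely of the quadruples
\[
(M'\cup\{e\},\ X,\ Z-e-X,\ e),
\]
where $e$ is any edge of $F$ and $X$ is any legal $k$-subset of $Z-e$. In particular, its size is $2^k|E(F)|$.

The total weight of the group is the number of choices of such $e$ and $X$ together with an edge $f$ satisfying (\ref{weight}). Any such $f$ lies in $e\cup X\subseteq Z$, so it is an edge of $F$. Given $e,f\in E(F)$ with $|e\cap f|=1$, there are exactly two choices for $X$: it consists of $f-e$ and either of the two vertices of $Z-e$ in the class containing $e\cap f$. So the total weight is $2p(F)$, which is at most $2^k|E(F)|$ by Lemma~\ref{local}. $\blacksquare$

\medskip

By Claims 1 and 2, $a|\mathcal{T}|\le W\le|\mathcal{Q}|=m|\mathcal{T}|$. Since $\mathcal{T}\ne\emptyset$, we conclude that $a\le m$. \qed

\end{document}
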